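\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Qbar{\overline\Q}
\newcommand\io{\mathit{IOpen}}
\newcommand\noi{\mathit{NOI}}
\newcommand\PA{\mathit{PA}}
\newcommand\cO{\mathcal O}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cG{\mathcal G}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fa{\mathfrak a}
\newcommand\At{\widetilde A}
\newcommand\bez{\smallsetminus}
\newcommand\sset{\subseteq}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\renewcommand\labelenumi{\theenumi}
\renewcommand\theenumi{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
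\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Cl}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\title{Three unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shepherdson asked in 1964 whether one can decide if a Diophantine equation has a solution in a model of open induction.
Van den Dries gave an algorithm for equations in two unknowns in 1981. We give one for three unknowns, and more
generally, for all systems of polynomial equations and inequalities whose real solutions form a set of dimension at most
two. The result also holds for $\PA^-$ and for normal open induction. The proof combines intersection theory on
algebraic surfaces with bounds on torsion over number fields.
\end{abstract}

\section{Introduction}

The weaker a theory of arithmetic is, the more Diophantine equations have solutions in its models, and one may hope that
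at some point the set of these equations becomes decidable. This can only happen very low down: Kaye
\cite{kaye:dio,kaye:hilb} proved undecidability for consistent extensions of the fragment $IU_1^-$ of bounded
induction. At the bottom of the scale, Je\v r\'abek~\cite{jer} showed that the problem is NP-complete for Robinson's
arithmetic, and asked what happens for the theory $\PA^-$ of discretely ordered rings. Kovalyov~\cite{kov} obtained
decidability for Robinson's arithmetic with induction for equations.

The classical test case is the theory $\io$ of quantifier-free induction, for which the question goes back to
Shepherdson~\cite{sheph}. Wilkie~\cite{wil} turned it into a problem about ordered rings, and van den
Dries~\cite{vdd:curves} solved it for equations in two unknowns by means of the Riemann--Roch theorem for curves. There
are further results on particular equations, such as Otero's~\cite{otero}, but we know of no decision procedure for a
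larger number of unknowns.

Here we settle the case of three unknowns. What matters in the proof is the dimension of the set of solutions, so we
state the result in these terms.

\begin{Def}
The models of $\PA^-$ are the nonnegative parts of discretely ordered commutative rings, and we identify each model with
its ring. The theory $\io$ adds induction for quantifier-free formulas. Normal open induction, $\noi$, further requires
the ring to be integrally closed in its fraction field.

Let $\varphi(\vec x)$ be a Boolean combination of conditions $f(\vec x)=0$ and $f(\vec x)>0$ with $f\in\Z[\vec x]$. It
is \emph{$T$-satisfiable} if it holds for some tuple in a model of~$T$. Its \emph{dimension} is the dimension of the
semialgebraic set $\{\vec a\in\R^n:\varphi(\vec a)\}$.
\end{Def}

Variables range over the whole ring; for nonnegative solutions, include the conditions $x_i\ge0$ in~$\varphi$.

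\begin{Thm}\label{thm:main}
Let $T$ be one of $\PA^-$, $\io$, and $\noi$. Then $T$-satisfiability of formulas of dimension at most two is decidable.
In particular, it is decidable
\begin{enumerate}
\item whether a Diophantine equation in three unknowns has a solution in a model of~$T$;
\item whether an existential sentence with two variables is consistent with~$T$.
\end{enumerate}
\end{Thm}

The theorem puts no restriction on degrees or singularities, nor on the number of variables as long as the dimension is
at most two. It does not settle Shepherdson's problem in higher dimensions.

A nonstandard solution is, roughly, a way of going to infinity along a variety so that no nonconstant polynomial stays
bounded. A curve has only finitely many places at infinity, and they can be inspected one by one. A surface has a
continuum of valuations at infinity. We show in Section~\ref{sec:runge} that it is enough to consider monomial ones, and
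that those with irrational weights are governed by a quadratic inequality. The remaining valuations, treated in
Section~\ref{sec:border}, include a borderline case in which the intersection numbers are inconclusive. A bounded
function may then exist, and we have to bound its degree. The bound comes from arithmetic: from torsion points of
Jacobians, and for surfaces that are not normal, also from roots of unity.

Several of the geometric ideas have a history. Rings of functions on open surfaces were studied through the divisor at
infinity by Zariski~\cite{zar}, and Plaumann and Scheiderer~\cite{ps} applied this method to bounded polynomials on
semialgebraic sets. Numerical criteria akin to our Lemma~\ref{lem:weights} appear, for valuations on the affine plane,
in the work of Mondal and Netzer~\cite{mn} and Xie~\cite{xie}. The use of roots of unity in Lemma~\ref{lem:corr} follows
an idea of Buchacher, Kauers and Pogudin~\cite{bkp}.

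We use without comment the decidability of real closed fields, and the standard algorithms for finitely generated
algebras and projective varieties: elimination, primary decomposition, normalization, relative algebraic closure, and
cohomology of coherent sheaves, which gives Riemann--Roch spaces and intersection numbers. See \cite{gtz,vas} for the
algorithms, and \cite{bhpv} for the theory of surfaces.

\section{Shepherdson meets Runge}\label{sec:runge}

Unsatisfiability is recursively enumerable by the completeness theorem. Our task is therefore to supply each satisfiable
formula of dimension at most two with a finite certificate that an algorithm can check.

\subsection{Strict orderings}

An element of an ordered ring is \emph{finite} if its absolute value is bounded by an integer. In a discretely ordered
ring, all finite elements are integers. This is the principle behind Runge's method for Diophantine equations, and apart
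from congruences, it is the only obstacle we have to consider.

\begin{Def}
Let $J$ be a prime ideal of $\Q[x_1,\dots,x_r]$, let $A=\Q[\vec x]/J$, and let $\Lambda\sset A$ be the image of
$\Z[\vec x]$. An ordering of the ring~$A$ is \emph{strict} if all its finite elements are rational. A valuation $v$ on
the fraction field of~$A$, trivial on~$\Q$, is \emph{strict} if $v(f)<0$ for all $f\in A\bez\Q$. The ideal $J$ is
\begin{itemize}
\item \emph{$\PA^-$-admissible} if $\Lambda\cap\Q=\Z$;
\item \emph{$\io$-admissible} if it has a zero in $\Z_\ell^r$ for every prime~$\ell$;
\item \emph{$\noi$-admissible} if it is $\io$-admissible, and $A$ is integrally closed.
\end{itemize}
\end{Def}

Recall that $M$ is a \emph{$\Z$-ring} if $M/nM\cong\Z/n\Z$ for all $n>0$. Models of $\io$ are $\Z$-rings. We rely on two
known results.

\begin{Thm}[Wilkie \cite{wil}, van den Dries \cite{vdd:weak}]\label{thm:embed}
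Every discretely ordered $\Z$-ring embeds, as an ordered ring, in a model of $\io$. If it is integrally closed, it
embeds in a model of~$\noi$.
\end{Thm}

\begin{Thm}[Ax \cite{ax}]\label{thm:ax}
It is decidable whether a finite system of polynomial equations over~$\Z$ has a solution in $\Z_\ell$ for every
prime~$\ell$.
\end{Thm}

From now on, $T$ is one of our three theories.

\begin{Lem}\label{lem:adm}
It is decidable whether $J$ is $T$-admissible.
\end{Lem}
\begin{proof}
For $\io$ and $\noi$, use Theorem~\ref{thm:ax} and a normality test. For $\PA^-$, we have to check that no prime $\ell$
is invertible in~$\Lambda$. Find a zero of~$J$ in $\Qbar^r$, and an $N>0$ such that its coordinates are integral over
$\Z[1/N]$. Then only prime divisors of~$N$ can be invertible in~$\Lambda$. For each of them, we test whether $1$ belongs
to the ideal generated by $\ell$ and $J\cap\Z[\vec x]$.
\end{proof}

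\begin{Prop}\label{prop:strict}
A formula $\varphi(x_1,\dots,x_n)$ of dimension at most two is $T$-satisfiable if and only if there are $r\ge n$ and a
$T$-admissible prime ideal $J\sset\Q[x_1,\dots,x_r]$ such that $A$ has dimension two, and $\varphi(x_1,\dots,x_n)$ holds
in some strict ordering of~$A$.
\end{Prop}
\begin{proof}
Left-to-right: let $\varphi(\vec a)$ hold in $M\vDash T$. The real solutions of~$\varphi$ lie in an algebraic set of
dimension at most two defined over~$\Q$. By the completeness of the theory of real closed fields, so does~$\vec a$. Thus
$\Q[\vec a]$ has dimension at most two. If $T=\noi$, we append to $\vec a$ generators of the normalization of
$\Q[\vec a]$. After multiplication by suitable integers, these are integral over $\Z[\vec a]$, hence they belong to~$M$.

Let $J$ be the ideal of relations of~$\vec a$. Each element of $A=\Q[\vec a]$ has a nonzero integer multiple in~$M$, so
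the induced ordering is strict. We have $M\cap\Q=\Z$, and if $M$ is a $\Z$-ring, it maps to each $\Z_\ell$. Hence $J$ is
admissible. If $\dim A<2$, we replace $A$ with $A[y]$ ordered by leading coefficients, twice if necessary. This
preserves strictness and admissibility.

Right-to-left: any subring of~$A$ that meets $\Q$ in~$\Z$ is discretely ordered, as an element between $0$ and~$1$ would
be rational. This settles the case of $\PA^-$. For the other theories, let $h_\ell\colon A\to\Q_\ell$ be evaluation at a
zero of~$J$ in $\Z_\ell^r$, and put
\[\Lambda'=\{f\in A:h_\ell(f)\in\Z_\ell\text{ for all }\ell\}\supseteq\Lambda.\]
Then $\Lambda'\cap\Q=\Z$. Given $f\in\Lambda'$ and $N>0$, the Chinese remainder theorem provides an integer $j$ with
$(f-j)/N\in\Lambda'$. Thus $\Lambda'$ is a discretely ordered $\Z$-ring. If $A$ is integrally closed, then so is
$\Lambda'$, because the rings $\Z_\ell$ are. Now apply Theorem~\ref{thm:embed}.
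\end{proof}

\subsection{Corners}

Fix $A=\Q[\vec x]/J$ of dimension two. Let $L$ be its fraction field, $\At$ its normalization, and $K\sset\At$ the
number field of all algebraic elements of~$L$. Fix also a nonzero $c\in A$ such that $c\At\sset A$. We can decide
whether $A\cap K=\Q$: for $f\in K$, the condition $cf\in cA$ is $\Q$-linear, and can be expressed by normal forms modulo
the ideal $cA$.

A \emph{compactification} is a smooth projective surface $X$ with a birational morphism to the projective closure of
$\Spec A$, such that the preimage $D$ of the hyperplane at infinity has simple normal crossings. In particular, the
irreducible components of~$D$ are smooth. We have $\cO(X\bez D)=\At$. The pullback $H$ of the hyperplane at infinity is
an effective nef divisor with support~$D$, and $H^2>0$. The surface $X$ is geometrically irreducible over~$K$, and we
take intersection numbers and dimensions of cohomology over~$K$.

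\begin{Lem}\label{lem:basic}
\ \begin{enumerate}
\item\label{it:cond} If a real-valued valuation on~$L$ is positive on some nonzero element of~$\At$, it is positive on
some nonzero element of~$A$.
\item\label{it:rr} Let $G$ be a divisor with $G^2>0$. After replacing $G$ with $-G$ if necessary, we have
$h^0(nG+G_1)\ge\frac12n^2G^2-O(n)$ for each fixed divisor~$G_1$.
\item\label{it:pole} The polar divisor $P$ of any $f\in\At\bez K$ is nef and supported on~$D$, and $P\cdot E'>0$ for
some component $E'$ of~$D$.
\end{enumerate}
\end{Lem}
\begin{proof}
\ref{it:cond}: If $f$ has positive value, then so does $cf^n\in A$ for large~$n$.

\ref{it:rr}: By the Hodge index theorem, $G\cdot H\ne0$, so we may assume $G\cdot H>0$. Then $h^2(nG+G_1)=0$ for
large~$n$ by Serre duality, and the bound follows from the Riemann--Roch theorem.

\ref{it:pole}: The divisor $P$ is linearly equivalent to the divisor of zeros of~$f$, with which it shares no component.
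Hence it is nef. As it is nonzero and effective, the Hodge index theorem gives $P\cdot H>0$.
\end{proof}

\begin{Def}
A \emph{corner} consists of a compactification~$X$, a closed point $p\in D$, an embedding of its residue field
$\kappa(p)$ in~$\R$, regular parameters $z_1,z_2$ of the local ring $\cO_p$ such that $z_1z_2$ vanishes on~$D$ near~$p$,
and signs $\varepsilon_1,\varepsilon_2\in\{1,-1\}$.
\end{Def}

Given a corner, each $f\in\cO_p[1/z_1z_2]$, and in particular each $f\in\At$, has an expansion
\[f=\sum_{i,j}c_{ij}z_1^iz_2^j,\qquad c_{ij}\in\kappa(p),\]
with exponents bounded below. Let $\prec$ be a total order on the group $\Z^2$ in which $(1,0)$ and $(0,1)$ are
positive. If $f\ne0$, there is a least pair $v(f)=(i,j)$ with $c_{ij}\ne0$, by Dickson's lemma. This defines a
\emph{monomial valuation} $v$ on~$L$. Giving $f$ the sign of $c_{ij}\varepsilon_1^i\varepsilon_2^j$ defines an ordering
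of~$L$ in which $f$ is finite iff $v(f)\succeq0$. Thus, this ordering is strict on~$A$ iff $v$ is strict.

Two kinds of monomial valuations will be needed. An \emph{irrational} valuation compares exponents by the value of
$ai+bj$, where $a,b>0$ are real and $b/a\notin\Q$. The \emph{lexicographic} valuation compares first~$i$, and then~$j$.

Call a corner \emph{adapted to~$\varphi$} if each polynomial in~$\varphi$ is either zero in~$A$, or has the form
$uz_1^iz_2^j$ with $u$ a unit of~$\cO_p$, and $\varphi$ comes out true when the latter polynomials are given the signs
of $u(p)\varepsilon_1^i\varepsilon_2^j$. All the orderings just described then satisfy~$\varphi$.

\begin{Lem}\label{lem:corner}
The formula $\varphi$ holds in some strict ordering of~$A$ if and only if there is a corner adapted to~$\varphi$ at
which the lexicographic valuation or some irrational valuation is strict.
\end{Lem}
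\begin{proof}
The right-to-left implication is clear. Conversely, fix a strict ordering that satisfies~$\varphi$. By resolution of
singularities, choose $X$ so that one simple normal crossing divisor $Z$ contains $D$ and the divisors of all
polynomials in~$\varphi$ that are nonzero in~$A$. The finite elements of~$L$ form a valuation ring. Let $w$ be the
valuation, and $\xi\in X$ its centre. Taking standard parts embeds $\kappa(\xi)$ in~$\R$, and a unit of $\cO_\xi$ has
the same sign as its residue. Since $A\ne\Q$, some $x_i$ is not finite, hence $\xi\in D$.

Assume first that $\xi$ lies on only one component $E$ of~$Z$. On a Zariski neighbourhood $W$ of~$\xi$ that misses the
other components, $E$ has an equation~$z_1$, and each nonzero polynomial in~$\varphi$ has the form $uz_1^i$ with $u$
invertible on~$W$. The embedding of $\kappa(\xi)$ gives a real point of $E\cap W$. Hence there is also a real algebraic
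point $p$ of $E\cap W$ at which all the functions $u$ have the same signs. Complete $z_1$ to a system of parameters
at~$p$, and let $\varepsilon_1$ be the sign of~$z_1$. We obtain an adapted corner. If $f\in A$ has nonnegative
lexicographic value, it has no pole along~$E$, thus $f\in\cO_\xi$. Then $f$ is finite in the original ordering, and so
rational.

Otherwise $\xi=p$ lies on two components of~$Z$. Their local equations $z_1,z_2$, with their signs in the given
ordering, form an adapted corner. Order $\Z^2$ according to the values $w(z_1^iz_2^j)$, breaking ties by any ordering
of the subgroup on which this value is zero. Let $v$ be the resulting monomial valuation. By faithful flatness of
completion, each $f\in A$ is an $\cO_p$-linear combination of finitely many monomials from its expansion. Consequently,
$v(f)\succeq0$ implies $w(f)\ge0$, and $v$ is strict.

There are real $a,b\ge0$, not both zero, such that $ai+bj>0$ implies $(i,j)\succ0$. If both are positive and
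$b/a\notin\Q$, then $v$ is irrational. If one of them is zero, then $v$ is lexicographic, after exchanging $z_1$
and~$z_2$ if necessary. In the remaining case, blow up~$p$. Say $v(z_1)\succ v(z_2)$. Then $v$ is monomial at an adapted
corner of the new compactification, with parameters $z_1/z_2,z_2$ and weights $a-b,b$. We are running Euclid's
algorithm on $a$ and~$b$, so after finitely many blow-ups one of the weights is zero.
\end{proof}

\subsection{Irrational weights}

Fix a corner, and put $d=[\kappa(p):K]$. For arbitrary real $a,b>0$, let
\[v_{a,b}(f)=\min\{ai+bj:c_{ij}\ne0\}.\]
A divisor $G$ supported on~$D$ has a local equation $z_1^{g_1}z_2^{g_2}$ at~$p$. We write $s(G)=ag_1+bg_2$.

\begin{Lem}\label{lem:weights}
There is a nonzero $f\in\At$ with $v_{a,b}(f)>0$ if and only if some divisor $G$ supported on~$D$ satisfies
\begin{equation}\label{eq:big}
G^2>\frac d{ab}\,s(G)^2.
\end{equation}
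\end{Lem}
\begin{proof}
Right-to-left: we may choose the sign of~$G$ as in Lemma~\ref{lem:basic}~\ref{it:rr}. For $f\in H^0(nG)\sset\At$, the
function $z_1^{ng_1}z_2^{ng_2}f$ is regular at~$p$. We have $v_{a,b}(f)>0$ iff its expansion has no term with
$ai+bj\le ns(G)$. This amounts to at most
\[\frac d{2ab}\,n^2s(G)^2+O(n)\]
linear conditions over~$K$. For large~$n$, there are fewer conditions than $h^0(nG)$.

Left-to-right: we first recall that coprime $h,h'\in\kappa(p)[[z_1,z_2]]$ satisfy
\begin{equation}\label{eq:bez}
\dim_{\kappa(p)}\kappa(p)[[z_1,z_2]]/(h,h')\ge\frac{v_{a,b}(h)\,v_{a,b}(h')}{ab}.
\end{equation}
Indeed, for integers $a,b$, the substitution $z_1=y_1^a$, $z_2=y_2^b$ multiplies the left-hand side by $ab$, and turns
$v_{a,b}$ into the order of vanishing. So \eqref{eq:bez} says that the intersection multiplicity of two curves is at
least the product of their multiplicities. The general case follows by homogeneity and continuity.

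Now let $v_{a,b}(f)>0$, so that $f\notin K$, and let $P$ be the polar divisor of~$f$. Applying \eqref{eq:bez} to local
equations of the divisors of poles and zeros of~$f$, we get
\[P^2\ge\frac d{ab}\,s(P)\bigl(s(P)+v_{a,b}(f)\bigr).\]
If $s(P)>0$, we can take $G=P$. If $s(P)=0$, let $E'$ be as in Lemma~\ref{lem:basic}~\ref{it:pole}. Then
$(nP+E')^2\to\infty$, while $s(nP+E')$ stays constant, so we can take $G=nP+E'$ for large~$n$.
\end{proof}

\begin{Prop}\label{prop:irr}
An irrational valuation $v_{a,b}$ is strict if and only if $A\cap K=\Q$, and no divisor supported on~$D$
satisfies~\eqref{eq:big}. It is decidable whether a given corner has a strict irrational valuation.
\end{Prop}
\begin{proof}
The conditions are necessary by Lemmas \ref{lem:weights} and \ref{lem:basic}~\ref{it:cond}, as nonzero elements of~$K$
have value zero. Assume they hold, and let $f\in A$ be such that $v_{a,b}(f)\ge0$. Let $h\in\Q[t]$ be the minimal
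polynomial of the constant term of~$f$. Since $(0,0)$ is the only exponent of weight zero, $v_{a,b}(h(f))>0$. Thus
$h(f)=0$ by Lemma~\ref{lem:weights}, and $f\in A\cap K=\Q$.

Inequality~\eqref{eq:big} is strict and homogeneous in~$G$, so it makes no difference if we allow real coefficients. It
depends on $a,b$ only through $b/a$. The set of ratios for which it has no solution is therefore a finite union of
points and intervals, with algebraic endpoints that we can compute. We check whether it contains an irrational number.
\end{proof}

\begin{Exm}
Consider the Markoff-type equation
\[x^2+y^2+z^2=xyz+k,\qquad k\in\Z\bez\{0,4\}.\]
Its projective closure is a smooth cubic surface, and $D$ is a triangle of lines of self-intersection~$-1$. At a vertex
of the triangle, we have $d=1$, and a divisor with multiplicities $g_1,g_2,g_3$ satisfies
\[G^2=4g_1g_2-(g_1+g_2-g_3)^2\le4g_1g_2\le\frac{(ag_1+bg_2)^2}{ab}.\]
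Thus all irrational valuations at the vertex are strict. By Proposition~\ref{prop:strict}, the equation is solvable in a
model of $\io$, or of $\noi$, exactly when it is solvable in every~$\Z_\ell$. Ghosh and Sarnak~\cite{gs} showed that for
infinitely many such~$k$, it has no solution in~$\Z$.
\end{Exm}

\section{The borderline}\label{sec:border}

It remains to test the lexicographic valuation at a corner. Let $E$ be the irreducible curve on~$X$ given near~$p$ by
$z_1=0$. If $E\nsubseteq D$, some nonzero element of~$A$ vanishes on~$E$, and the valuation is not strict. So assume
$E\sset D$, and let $D'$ be the union of the other components of~$D$. Put
\[R_E=\cO(X\bez D'),\qquad R=\{f\in R_E:f|_E\text{ is regular at }p\}.\]
Then $R$ consists of the elements of~$\At$ with nonnegative lexicographic value, so we have to decide whether
$R\cap A=\Q$.

If some divisor $G$ supported on~$D'$ has $G^2>0$, the answer is no. Indeed, Lemma~\ref{lem:basic}~\ref{it:rr} gives a
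nonzero $f\in H^0(\pm nG-E)$ for large~$n$, and we can apply Lemma~\ref{lem:basic}~\ref{it:cond} to $\ord_E$. This case
is easy to recognize. In the next two lemmas, we therefore assume that \emph{the intersection form on divisors supported
on~$D'$ is negative semidefinite}.

\subsection{Fibrations}

\begin{Lem}\label{lem:fib}
Suppose $f\in R_E\bez K$. Let $C$ be the smooth projective curve whose function field is the algebraic closure of $K(f)$
in~$L$. Then the induced map $\pi\colon X\to C$ is a morphism with geometrically connected fibres, and
\[R_E=\cO(C\bez\Sigma_0),\qquad R=\cO(C\bez\Sigma),\]
where $\Sigma_0\ne\varnothing$ is the finite set of closed points whose fibres lie in~$D'$, and
$\Sigma=\Sigma_0\bez\{\pi(p)\}$.
\end{Lem}
\begin{proof}
The polar divisor $P$ of~$f$ is nef and supported on~$D'$, thus $P^2=0$. It follows that the divisors of zeros and poles
are disjoint. So $f$ is a morphism to the projective line, $\pi$ is its Stein factorization, and $P$ is a positive
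combination of full fibres of~$\pi$.

If a component $E'$ of~$D'$ had $P\cdot E'>0$, then $(nP+E')^2>0$ for large~$n$, which is excluded. Hence all components
of~$D'$ lie in fibres. By Lemma~\ref{lem:basic}~\ref{it:pole}, $E$ does not. Any element of $R_E$ is now regular on the
generic fibre of~$\pi$, so it comes from a function $g$ on~$C$. Finally, $g\circ\pi$ has a pole along every component of
the fibre over each pole of~$g$, and its restriction to~$E$ has a pole at~$p$ iff $g$ has a pole at $\pi(p)$.
\end{proof}

The difficulty is to find out whether there is such an~$f$. The intersection form determines a fibre only up to a
multiple, and we must bound the multiplicity.

\begin{Lem}\label{lem:mult}
We can compute an $N$ such that $R_E\ne K$ implies $H^0(X,ND')\ne K$.
\end{Lem}
\begin{proof}
Extend scalars from $K$ to a number field $k$ over which all geometric components of~$D'$ and all their intersection
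points are defined. This does not affect dimensions of cohomology.

Assume $R_E\ne K$. By Lemma~\ref{lem:fib}, the fibre of~$\pi$ over some geometric point $y$ has support $F\sset D'$.
Since $F$ is defined over~$k$, so is~$y$. Write the fibre as $mF_0$, where the multiplicities in $F_0$ have no common
factor. By Zariski's lemma \cite[III.8.2]{bhpv}, $F_0$ spans the radical of the intersection form on divisors supported
on~$F$. There are thus finitely many candidates for the pair $F,F_0$, and we can list them. The genus of~$C$ is at most
$q=h^1(\cO_X)$, hence $C$ has a nonconstant function whose only pole is at~$y$, of order at most $q+1$. It gives a
nonconstant element of $H^0((q+1)mF_0)$. So it suffices to compute a bound on~$m$ from~$F$.

Let $\cL$ be the restriction of $\cO(F_0)$ to the reduced curve~$F$. A uniformizer $\tau$ at~$y$ generates $\cO(-mF_0)$
near~$F$, so $\cL^m$ is trivial. The order of~$\cL$ is exactly~$m$. This is classical (cf.\ \cite[III.8.3]{bhpv}), and
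here is the argument, over~$\C$. Suppose that $\cL^e$ is trivial, where $m=er$ and $r>1$. The $r$-th roots of~$\tau$ in
the line bundle $\cO(-eF_0)$ form an unramified covering of a neighbourhood of~$F$. This covering has a section
over~$F$: if $\sigma$ trivializes $\cL^{-e}$, then $\sigma^r$ is a constant multiple of~$\tau$, as $F$ is compact,
connected and reduced. The section extends to a neighbourhood of~$F$, hence to $\pi^{-1}(\Delta)$ for a small
disc~$\Delta$ around~$y$. There we obtain a holomorphic function $h$ with $h^r=\tau$. It is constant on the connected
fibres of~$\pi$, so it gives a continuous $r$-th root of~$\tau$ on~$\Delta$, which is impossible.

It remains to bound the torsion of $\Pic(F)$. Let $F_i$ be the components of~$F$. At a prime of~$k$ above~$\ell$ where
$F_i$ has good reduction, the $k$-rational torsion of its Jacobian of order prime to~$\ell$ injects into the reduced
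Jacobian \cite[Thm.~C.1.4]{hs}. Using two such primes with different~$\ell$, and counting points, we compute an $N_1>0$
that kills the torsion of each $\Pic(F_i)$. As $F$ is a nodal curve with $k$-rational nodes, the kernel of
$\Pic(F)\to\prod_i\Pic(F_i)$ is a product of copies of $k^\times$. Hence $m$ divides $N_1w_k$, where $w_k$ is the number
of roots of unity in~$k$.
\end{proof}

We can now compute the ring $R$, which is either $K$ or the coordinate ring of an affine curve. This would be the end of
the matter if $A$ were normal. In general, $\Spec A$ arises from its normalization by gluing, and a function on~$C$ may
or may not respect the identifications.

\subsection{Invariants of correspondences}

In this subsection, a \emph{function field} is a finitely generated extension of~$\Q$ of transcendence degree one. By a
\emph{point} we mean a $\Qbar$-point of the corresponding smooth projective curve, viewed as a scheme over~$\Q$.

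\begin{Lem}\label{lem:corr}
Suppose we are given a function field $\cK$, a finite set $\Sigma$ of its places, and finitely many pairs of embeddings
$\alpha_i,\beta_i\colon\cK\to\Omega_i$ into function fields. Put
\[\cK_1=\{g\in\cK:\alpha_i(g)=\beta_i(g)\text{ for all }i\}.\]
We can decide whether $\cK_1$ contains a transcendental element with all poles in~$\Sigma$, and if so, find one.
\end{Lem}
\begin{proof}
Let $n$ be the number of points lying over places in~$\Sigma$, and let $z\in\cK$ be a uniformizer at all of them. For
each~$i$, there are finitely many points $Q$ of $\Omega_i$ that lie over~$\Sigma$ under both embeddings. For each such
pair $i,Q$, compute
\begin{equation}\label{eq:data}
m=\ord_Q\alpha_i(z),\qquad m'=\ord_Q\beta_i(z),\qquad
\theta=\frac{\beta_i(z)^m}{\alpha_i(z)^{m'}}(Q)\in\Qbar^\times.
\end{equation}
Let $M$ be a positive common multiple of all the numbers $m,m'$. Let $k$ be the number field generated by all
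the~$\theta$, and $w_k$ the number of its roots of unity.

Assume that there is an element as required. Then $\cK/\cK_1$ is finite. Let $y$ be a point of $\cK_1$ where this
element has a pole, so that all points $P$ of~$\cK$ above~$y$ lie over~$\Sigma$. We will prove that their ramification
indices satisfy
\begin{equation}\label{eq:ram}
e_P\mid M^nw_k.
\end{equation}
This is enough. The genus of $\cK_1$ is at most the genus $\gamma$ of~$\cK$, so $\cK_1$ has a transcendental element
whose only pole is at the place of~$y$, of order at most $\gamma+1$. In~$\cK$, it has poles only in~$\Sigma$, of order
at most $(\gamma+1)M^nw_k$. Whether $\cK_1$ has a transcendental element in this Riemann--Roch space is a question of
linear algebra over~$\Q$.

Expansion in a uniformizer $\tau$ at~$y$ embeds $\cK_1$ in the algebraically closed field $\cP$ of Puiseux series
in~$\tau$ over~$\Qbar$. Let $\cS$ be the finite set of extensions of this embedding to~$\cK$. Make $\cS$ into a graph by
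joining $\sigma$ and~$\sigma'$ whenever $\sigma=\rho\alpha_i$ and $\sigma'=\rho\beta_i$ for some~$i$ and some embedding
$\rho\colon\Omega_i\to\cP$.

\emph{The graph is connected.} The Galois group $\cG$ of the algebraic closure of $\cK_1$ in~$\cP$ acts transitively
on~$\cS$, and preserves edges. Fix $\sigma\in\cS$, and let $\cG'$ be the stabilizer of its connected component. Then
$\cG'$ is transitive on the component, and contains the stabilizer of~$\sigma$. Its fixed field is therefore
$\sigma(\cK')$ for some $\cK_1\sset\cK'\sset\cK$, and all members of the component agree on~$\cK'$. For each~$i$, choose
$\rho\colon\Omega_i\to\cP$ with $\rho\alpha_i=\sigma$. Then $\rho\beta_i$ belongs to~$\cS$ and is joined to~$\sigma$,
hence $\alpha_i$ and $\beta_i$ agree on~$\cK'$. This shows $\cK'=\cK_1$, and so $\cG'=\cG$.

Each $\sigma\in\cS$ is centred at a point $P$ above~$y$, every such point occurs, and
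\[\sigma(z)=u(\sigma)\,\tau^{1/e_P}+\text{higher terms},\qquad u(\sigma)\in\Qbar^\times.\]
Consider an edge $\sigma=\rho\alpha_i$, $\sigma'=\rho\beta_i$, with centres $P,P'$. The embedding $\rho$ is centred at
one of the points $Q$ in~\eqref{eq:data}. Applying $\rho$ to $\beta_i(z)^m/\alpha_i(z)^{m'}$, and comparing leading
terms, we get
\begin{equation}\label{eq:edge}
\frac{e_{P'}}m=\frac{e_P}{m'},\qquad u(\sigma')^m=\theta\,u(\sigma)^{m'}.
\end{equation}

Fix a point $P_0$ above~$y$, and put $\nu_P=M^ne_P/e_{P_0}$. By connectedness, any $P$ above~$y$ can be reached from
$P_0$ in fewer than $n$ steps, each passing between the centres of the two ends of an edge. The first equation
in~\eqref{eq:edge} thus shows that $\nu_P$ is an integer multiple of~$M$. Raising the second equation to the integer
power $\nu_{P'}/m=\nu_P/m'$, we find
\[u(\sigma')^{\nu_{P'}}\in k^\times\cdot u(\sigma)^{\nu_P}.\]
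By connectedness again, this holds for all $\sigma,\sigma'\in\cS$.

Now take $\sigma$ centred at~$P_0$, and let $\zeta$ be a primitive root of unity of order $e_{P_0}$. Compose $\sigma$
with an automorphism of~$\cP$ over $\Qbar((\tau))$ that multiplies $\tau^{1/e_{P_0}}$ by~$\zeta$. The result $\sigma'$
is also centred at~$P_0$, and $u(\sigma')=\zeta u(\sigma)$. Hence $\zeta^{M^n}\in k$, which gives \eqref{eq:ram}
for~$P_0$.
\end{proof}

\subsection{Gluing}

\begin{Lem}\label{lem:glue}
Suppose we are given a smooth projective curve $C$ with function field $\cK\sset L$, and a nonempty finite set $\Sigma$
of closed points such that $R=\cO(C\bez\Sigma)\sset\At$. We can decide whether $R\cap A$ contains a transcendental
element.
\end{Lem}
\begin{proof}
The set $I=c\At$ is an ideal of both $A$ and~$\At$. The finitely many minimal primes $\fq$ of~$\At$ over~$I$ have height
one. Call such a $\fq$ \emph{horizontal} if $\fq\cap R=0$. If $\fq$ is not horizontal, all elements of~$R$ are algebraic
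modulo~$\fq$. Let $S$ be the set of contractions to~$A$ of the horizontal primes. Every prime of~$\At$ above a member
of~$S$ is minimal over~$I$.

A transcendental $g\in R\cap A$ remains transcendental modulo each $\fp\in S$, hence modulo each prime above~$\fp$.
Thus, if some prime above a member of~$S$ is not horizontal, the answer is no. We assume that all of them are
horizontal. Then $\cK$ is contained in the semilocal ring $\At_\fp$ for every $\fp\in S$. Define
\begin{align*}
\cK_0&=\{g\in\cK:g\in A_\fp\text{ for all }\fp\in S\},\\
\cK_1&=\{g\in\cK:\text{for each $\fp\in S$, the residues of $g$ at all primes above $\fp$}\\
&\hspace{6em}\text{are one and the same element of $\kappa(\fp)$}\}.
\end{align*}
Clearly $\cK_0\sset\cK_1$. The ring $\cK_0$ is a field, since an element of $A_\fp$ that is invertible in the integral
extension $\At_\fp$ is invertible in~$A_\fp$.

The set $\cK_1$ is of the form considered in Lemma~\ref{lem:corr}. To see this, choose for each $\fp\in S$ a finite
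Galois extension $\Omega_\fp$ of $\kappa(\fp)$ into which the residue fields of all primes $\fq$ above~$\fp$ embed. Then
$g\in\cK_1$ iff for each~$\fp$, all the composite maps $\cK\to\kappa(\fq)\to\Omega_\fp$ agree at~$g$, where the second
arrow ranges over $\kappa(\fp)$-embeddings.

\begin{Cl}\label{cl:one}
If $R\cap\cK_0$ contains a transcendental element, then so does $R\cap A$.
\end{Cl}
Let $g$ be such an element, and put $\fa=\{a\in A:aA[g]\sset A\}$. This is an ideal of $A[g]$ that contains~$I$. Since
$A[g]$ is a finite $A$-module contained in $A_\fp$, we have $\fa\nsubseteq\fp$ for each $\fp\in S$. Any prime of $A[g]$
containing~$\fa$ therefore lies below a prime of~$\At$ that is either maximal, or minimal over~$I$ and not horizontal.
In both cases, $g$ is algebraic modulo this prime. Thus there is a nonconstant $h\in\Q[t]$ such that $h(g)$ lies in all
minimal primes over~$\fa$. Some positive power of $h(g)$ belongs to $\fa\sset A$, and proves the claim.

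\begin{Cl}\label{cl:two}
If $\cK_0$ contains a transcendental element, then $\cK_0=\cK_1$.
\end{Cl}
Any $g\in\cK_1$ is then a root of a separable polynomial $h$ over~$\cK_0$. Let $\fp\in S$. The common residue of~$g$ is
a simple root of~$h$ in $\kappa(\fp)$. By Hensel's lemma, it lifts to a root $g'$ in the Artinian local ring
$A_\fp/I_\fp$. In each local factor of the Artinian ring $\At_\fp/I_\fp$, the elements $g$ and $g'$ are lifts of the
same simple root, hence they are equal. So $g\in A_\fp+I_\fp=A_\fp$, and the claim follows.

\medskip
We now apply Lemma~\ref{lem:corr}. If $R\cap\cK_1$ has no transcendental element, neither does its subring $R\cap A$.
Otherwise, we find such an element~$g$. By Claims \ref{cl:one} and~\ref{cl:two}, $R\cap A$ has a transcendental element
if and only if $g\in\cK_0$. This holds iff the ideal $\{a\in A:a\cdot cg\in cA\}$ is contained in no member of~$S$,
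which we can check.
\end{proof}

\subsection{The algorithm}

\begin{Prop}\label{prop:lex}
It is decidable whether the lexicographic valuation at a given corner is strict.
\end{Prop}
\begin{proof}
The answer is no if $A\cap K\ne\Q$, if $E\nsubseteq D$, or if the intersection form on~$D'$ is not negative
semidefinite. Otherwise, the valuation is strict iff $R\cap A$ has no transcendental element. Compute $H^0(X,ND')$ for
the $N$ of Lemma~\ref{lem:mult}. If this space is~$K$, then $R=K$, and the answer is yes. If not, take a nonconstant
element, and compute $C$ and~$\Sigma$ as in Lemma~\ref{lem:fib}. If $\Sigma$ is empty, then again $R=K$. If it is
nonempty, use Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\varphi$ of dimension at most two, we run two searches in parallel. The first looks for a proof of
$\neg\exists\vec x\,\varphi$ in~$T$. The second looks for a $T$-admissible prime ideal $J$ with $\dim A=2$, together
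with a corner adapted to~$\varphi$ at which the lexicographic valuation or some irrational valuation is strict.

Ideals and corners are described by finite algebraic data. Primality, dimension, and the defining properties of an
adapted corner can be checked by the standard algorithms. The remaining conditions are decidable by Lemma~\ref{lem:adm}
and Propositions \ref{prop:irr} and~\ref{prop:lex}. By Proposition~\ref{prop:strict} and Lemma~\ref{lem:corner}, the
second search succeeds exactly when $\varphi$ is $T$-satisfiable. By the completeness theorem, the first succeeds
exactly when it is not.

Finally, an equation in three unknowns is either an identity, or has dimension at most two, and so does every formula in
two variables.
\end{proof}

\section{Conclusion}

We have seen that satisfiability on a surface reduces to congruence conditions, real quadratic inequalities, and the
search for a function of bounded degree. The last step needs the bounds of Lemmas \ref{lem:mult} and~\ref{lem:corr},
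both of which use that the surface is defined over a number field. Our algorithm involves an unbounded search, and we
have obtained no estimate of its running time.

\begin{Prob}
What is the complexity of $\io$-satisfiability of equations in three unknowns? Is it elementary recursive?
\end{Prob}

In dimension three, the method runs into a question of algebraic geometry. If $\cL$ is a line bundle on a smooth
projective surface~$Y$, the total space of $\cL^{-1}$ is the complement of a smooth divisor in a projective threefold,
and its ring of regular functions is $\bigoplus_{n\ge0}H^0(Y,\cL^n)$. A general analogue of Lemma~\ref{lem:mult} for
threefolds would thus decide whether some positive power of~$\cL$ has a nonzero section. We know of no algorithm for
this, which leaves the next case open.

\begin{Prob}
Is $\io$-satisfiability of Diophantine equations in four unknowns decidable?
\end{Prob}

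\begin{thebibliography}{99}

\bibitem{ax}
James Ax, \emph{The elementary theory of finite fields}, Annals of Mathematics 88 (1968), pp.~239--271.

\bibitem{bhpv}
Wolf Barth, Klaus Hulek, Chris Peters, and Antonius Van de Ven, \emph{Compact complex surfaces}, second ed., Springer,
2004.

\bibitem{bkp}
Manfred Buchacher, Manuel Kauers, and Gleb Pogudin, \emph{Separating variables in bivariate polynomial ideals}, in:
Proceedings of ISSAC 2020, ACM, pp.~54--61.

\bibitem{vdd:weak}
Lou van den Dries, \emph{Some model theory and number theory for models of weak systems of arithmetic}, in: Model theory
of algebra and arithmetic, Lecture Notes in Mathematics vol.~834, Springer, 1980, pp.~346--362.

\bibitem{vdd:curves}
Lou van den Dries, \emph{Which curves over $\mathbf Z$ have points with coordinates in a discrete ordered ring?},
Transactions of the American Mathematical Society 264 (1981), pp.~181--189.

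\bibitem{gs}
Amit Ghosh and Peter Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Inventiones Mathematicae 229 (2022),
pp.~689--749.

\bibitem{gtz}
Patrizia Gianni, Barry Trager, and Gail Zacharias, \emph{Gr\"obner bases and primary decomposition of polynomial
ideals}, Journal of Symbolic Computation 6 (1988), pp.~149--167.

\bibitem{hs}
Marc Hindry and Joseph H. Silverman, \emph{Diophantine geometry: an introduction}, Graduate Texts in Mathematics
vol.~201, Springer, 2000.

\bibitem{jer}
Emil Je\v r\'abek, \emph{Division by zero}, arXiv:1604.07309, 2016.

\bibitem{kaye:dio}
Richard Kaye, \emph{Diophantine induction}, Annals of Pure and Applied Logic 46 (1990), pp.~1--40.

\bibitem{kaye:hilb}
Richard Kaye, \emph{Hilbert's tenth problem for weak theories of arithmetic}, Annals of Pure and Applied Logic 61
(1993), pp.~63--73.

\bibitem{kov}
Konstantin Kovalyov, \emph{Fragments of $\mathsf{IOpen}$}, arXiv:2304.00282, 2023.

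\bibitem{mn}
Pinaki Mondal and Tim Netzer, \emph{How fast do polynomials grow on semialgebraic sets?}, Journal of Algebra 413 (2014),
pp.~320--344.

\bibitem{otero}
Margarita Otero, \emph{On Diophantine equations solvable in models of open induction}, Journal of Symbolic Logic 55
(1990), pp.~779--786.

\bibitem{ps}
Daniel Plaumann and Claus Scheiderer, \emph{The ring of bounded polynomials on a semi-algebraic set}, Transactions of
the American Mathematical Society 364 (2012), pp.~4663--4682.

\bibitem{sheph}
John C. Shepherdson, \emph{A nonstandard model for a free variable fragment of number theory}, Bulletin de l'Acad\'emie
Polonaise des Sciences 12 (1964), pp.~79--86.

\bibitem{vas}
Wolmer V. Vasconcelos, \emph{Computational methods in commutative algebra and algebraic geometry}, Springer, 1998.

\bibitem{wil}
Alex J. Wilkie, \emph{Some results and problems on weak systems of arithmetic}, in: Logic Colloquium '77, North-Holland,
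1978, pp.~285--296.

\bibitem{xie}
Junyi Xie, \emph{Intersections of valuation rings in $k[x,y]$}, Proceedings of the London Mathematical Society 111
(2015), pp.~240--274.

\bibitem{zar}
Oscar Zariski, \emph{Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert}, Bulletin
des Sciences Math\'ematiques 78 (1954), pp.~155--168.

\end{thebibliography}

\end{document}
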